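\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\DCoh}{\on{DCoh}}
\newcommand{\QC}{\on{QC}}
\newcommand{\Perf}{\on{Perf}}
\newcommand{\Ind}{\on{Ind}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\Fun}{\on{Fun}}
\newcommand{\Tr}{\on{Tr}}
\newcommand{\Loc}{\mathcal{L}oc}
\newcommand{\Sing}{T^{*-1}}
\newcommand{\op}{\mathit{op}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\wt}{\widetilde}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
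\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Gadj}{\mathbf G}
\newcommand{\Badj}{\mathbf B}

\begin{document}

\title{Spectral gluing by adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Betti spectral gluing theorem of Ben-Zvi and Nadler concerns coherent sheaves with nilpotent singular support on the character stack of a surface. It states that gluing two boundary circles has the effect of taking Hochschild homology over the affine Hecke category. We give a short proof of this theorem, of its general form for convolution categories, and of its compatibility with Wilson line and Verlinde loop operators. The proof uses no descent. It rests on the observation that a coherent integral kernel has a right adjoint, and that this adjoint preserves bounded below complexes.
\end{abstract}

\maketitle

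\section{Introduction}

The purpose of this paper is to give a direct proof of the gluing theorem of Ben-Zvi and Nadler~\cite{BN}. We begin with the statement, and then explain the argument and its relation to earlier work.

Fix a connected complex reductive group $G$ and a Borel subgroup $B$. To a compact surface $S$, possibly disconnected or nonorientable, one attaches the derived stack $\Loc_G(S,\partial S)$ of $G$-local systems reduced to $B$ along the boundary, and the category
$$
\DCoh_\cN(\Loc_G(S,\partial S))
$$
of coherent sheaves on it whose singular support is nilpotent. Each parametrized boundary circle gives an action on this category of the affine Hecke category
$$
\cH_G=\DCoh(B/B\times_{G/G}B/B).
$$
Two such circles therefore give a bimodule. They also give a surface $\wt S$, obtained by sewing one to the other.

\begin{theorem}[\cite{BN}; Corollary~\ref{surfaces} and Proposition~\ref{symmetries} below]\label{intro surfaces}
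There is a canonical equivalence
$$
\cH_G\ot_{\cH_G\ot\cH_G^{\op}}\DCoh_\cN(\Loc_G(S,\partial S))\simeq\DCoh_\cN(\Loc_G(\wt S,\partial\wt S))
$$
which intertwines Hecke modifications at points and along closed loops.
\end{theorem}

Behind this lies a statement about general convolution categories. Take a proper map $p:X\to Y$ of smooth stacks and a smooth stack $Z$ over $Y\times Y$, and form the correspondence
\begin{equation}\label{fund}
Z_X=(X\times X)\times_{Y\times Y}Z\xleftarrow{\ \delta\ }X\times_{Y\times Y}Z\xrightarrow{\ p\ }Y\times_{Y\times Y}Z.
\end{equation}
Convolution makes $\DCoh(Z_X)$ a bimodule over $\cH=\DCoh(X\times_YX)$.

\begin{theorem}[\cite{BN}; Theorem~\ref{traces} below]\label{intro traces}
Set $\Lambda_{-1}=p_*\delta^!\Sing_{Z_X}$. The functor $p_*\delta^*$ induces a $\Perf(Y)$-linear equivalence
$$
\cH\ot_{\cH\ot\cH^{\op}}\DCoh(Z_X)\simeq\DCoh_{\Lambda_{-1}}(Y\times_{Y\times Y}Z).
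$$
\end{theorem}

\subsection{Gluing as composition}

Regard $Y$, $X\times X$ and $Z$ as stacks over $Y\times Y$. Then $\DCoh(Z_X)$ consists of integral kernels from $Z$ to $X\times X$, and $\cH$ consists of kernels from $X\times X$ to $Y$. The algebra $\cH\ot\cH^{\op}$ consists of kernels from $X\times X$ to itself. In these terms the gluing functor is composition, $K\ot M\mapsto K\star M$.

A kernel $K\in\cH$ has a right adjoint $K^R$. Informally, the proof consists in showing that
$$
\Hom(K\ot M,K'\ot M')\quad\text{and}\quad\Hom(K\star M,K'\star M')
$$
are both equal to $\Hom(M,K^R\star K'\star M')$. The only obstacle is that $K^R\star K'$ is usually not coherent. It is however bounded below, so it may be regarded as an ind-coherent sheaf, and this suffices. Thus the gluing functor is fully faithful for reasons unrelated to singular support, which enters only in naming its image. The compatibility with Hecke symmetries is the associativity of composition.

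\subsection{Earlier work}

The case $Z=Y$ of Theorem~\ref{intro traces}, for $p$ surjective, is due to Ben-Zvi, Nadler and Preygel~\cite{spectral}. The proofs in~\cite{spectral,BN} identify a relative bar complex with sheaves on a \v Cech nerve, with a support condition in each degree. They then check a microlocal strictness condition for every simplicial operator, and apply a theory of base change and descent with supports. Versions for relative tensor products appear in \cite[Proposition 3.30]{BCHN} and \cite[Theorem 3.2.13]{CD}.

Closest to our approach is Zhu's treatment of traces for general sheaf theories \cite[Sect.~8]{Zhu}, which already separates full faithfulness from the description of the image. There full faithfulness is obtained by verifying Beck--Chevalley conditions on absolute and relative Hochschild complexes.

Our contribution is the proof of Proposition~\ref{ff}, which replaces these simplicial arguments by one adjunction. It needs no descent or monadicity theorem, no formalism of ind-coherent sheaves on correspondences, and no rigidity of $\cH$. To identify the image we use two standard functoriality results of Arinkin and Gaitsgory~\cite{AG}, both of which are also used in~\cite{BN}.

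The individual devices are familiar. Tensoring an adjunction to study a relative tensor product is standard for rigid monoidal categories; see \cite[Sect.~4]{BFN} and \cite[Ch.~1, Sect.~9]{GR}. Coherent kernels are studied as functors on perfect complexes in~\cite{coherent}. Checking identities of ind-coherent sheaves on bounded below objects is a basic method of~\cite{G}.

\subsection{Summary of sections}

Sect.~\ref{s:rec} states the foundational results we use. Sect.~\ref{s:main} proves Theorem~\ref{intro traces}, allowing in addition a quasi-smooth $Z$ and a support condition on $Z_X$. Sect.~\ref{s:surfaces} specializes to surfaces, and Sect.~\ref{s:loops} treats the Hecke symmetries.

\section{Recollections}\label{s:rec}

The ground field $k$ has characteristic zero. As in~\cite{spectral}, a stack is a quasi-compact derived Artin stack, almost of finite type over $k$, with affine diagonal. Proper maps are schematic. Small categories are stable, $k$-linear and idempotent complete, with tensor product $\ot$. We write $\hot$ for the tensor product of presentable categories. Ind-completion takes relative tensor products of the first kind to those of the second.

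\subsection{Ind-coherent sheaves}\label{s:indcoh}

For stacks $T,T'$, we have $\QC^!(T)=\Ind\DCoh(T)$, and external product is an equivalence
\begin{equation}\label{kunneth}
\DCoh(T)\ot\DCoh(T')\simeq\DCoh(T\times T')
\end{equation}
by \cite[Theorem 3.3.5, Corollary 4.2.3]{DG}. The $t$-structure of $\DCoh(T)$ extends to one on $\QC^!(T)$ whose truncations commute with filtered colimits.

The inclusion of $\DCoh(T)$ in $\QC(T)$ extends to a continuous $t$-exact functor
$$
\Psi:\QC^!(T)\longrightarrow\QC(T).
$$
It is an equivalence on bounded below objects (\cite[Proposition 1.2.4]{G}, \cite[Sect.~3.2]{DG}), and we write $\QC^+(T)$ for this common full subcategory. If $T$ is smooth, $\Psi$ is an equivalence and $\DCoh(T)=\Perf(T)$. In particular a smooth stack is \emph{perfect}, meaning that $\QC(T)=\Ind\Perf(T)$.

\subsection{Singular support}\label{s:ss}

Let $T$ be a quasi-smooth stack. The fibers of $\Sing_T$ are the degree $-1$ cohomology groups of the fibers of the cotangent complex. A closed conic subset $\Lambda\subset\Sing_T$ determines a full subcategory $\QC^!_\Lambda(T)\subset\QC^!(T)$, closed under colimits and under tensoring with perfect complexes~\cite{AG}. Its coherent objects form $\DCoh_\Lambda(T)$. The singular support of an external product lies in the product of the singular supports.

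A map $f:T\to T'$ of quasi-smooth stacks gives a correspondence
$$
\Sing_T\longleftarrow\Sing_{T'}\times_{T'}T\longrightarrow\Sing_{T'}.
$$
Carrying subsets across it from left to right is denoted $f_*$, and from right to left $f^!$.

\begin{prop}[{\cite[Sect.~8.4]{AG}}]\label{generation}
Let $\Lambda\subset\Sing_T$ and $\Lambda'\subset\Sing_{T'}$ be closed and conic.
\begin{enumerate}
\item If $f$ is affine and quasi-smooth, then $f^*\QC^!_{\Lambda'}(T')$ lies in $\QC^!_{f^!\Lambda'}(T)$ and generates it under colimits.
\item If $f$ is proper, then $f_*\QC^!_\Lambda(T)$ lies in $\QC^!_{f_*\Lambda}(T')$ and generates it under colimits.
\end{enumerate}
\end{prop}

Part (1) is stated in~\cite{AG} for the functor $f^!$, which differs from $f^*$ by a shifted line bundle.

A \emph{global complete intersection} is a fiber product $T_1\times_{T_2}T_3$ of smooth stacks in which $T_3\to T_2$ is a section of a smooth schematic map. On such a stack, $\DCoh_\Lambda$ generates $\QC^!_\Lambda$ for every $\Lambda$ \cite[Sect.~9.2]{AG}.

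\subsection{Integral kernels}\label{s:kernels}

Let $U,V,T$ be perfect stacks over a smooth stack $W$. By \cite[Theorem 1.2, Proposition 3.24]{BFN}, the stack $U\times_WV$ is perfect, the $\QC(W)$-module $\QC(V)$ is self-dual, and
\begin{equation}\label{bfn}
\QC(U)\hot_{\QC(W)}\QC(V)\simeq\QC(U\times_WV)\simeq\Fun_W(\QC(V),\QC(U)).
\end{equation}
Here $\Fun_W$ denotes continuous $\QC(W)$-linear functors. Composition of functors corresponds to the convolution $K\star M=\pi_*d^*(K\boxtimes M)$ along
\begin{equation}\label{conv}
(U\times_WV)\times(V\times_WT)\xleftarrow{\ d\ }U\times_WV\times_WT\xrightarrow{\ \pi\ }U\times_WT.
\end{equation}
All monoidal and module structures below, with their higher coherences, are inherited from composition of functors.

Suppose now that $V$ is smooth and that $V\to W$ is proper. Then $\pi$ is proper, and $d$ has finite Tor-dimension, being a base change of the diagonal of $V$. So convolution over $V$ preserves coherent sheaves, and there is a constant $c$ such that
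\begin{equation}\label{amplitude}
\QC^{\le a}\star\QC^{\le b}\subset\QC^{\le a+b+c},\qquad
\QC^{\ge a}\star\QC^{\ge b}\subset\QC^{\ge a+b-c}.
\end{equation}
The identity kernel on $V\times_WV$ is also coherent, since $V\to W$ is separated.

We define convolution over $V$ on $\QC^!$ by ind-extension from $\DCoh$. By construction, $\Psi$ respects convolution and its associativity constraints. The bounds \eqref{amplitude} hold in $\QC^!$ as well, because an object in degrees $\le a$ (or $\ge a$) is a filtered colimit of coherent objects in the same range. Hence the two convolutions restrict to one and the same operation on $\QC^+$.

\section{Gluing coherent kernels}\label{s:main}

Let $p:X\to Y$ be a proper map of smooth stacks, and let $Z$ be a perfect quasi-smooth stack over $Y\times Y$. Any map between smooth stacks is quasi-smooth, so the three stacks in \eqref{fund} are quasi-smooth. Set $\cH=\DCoh(X\times_YX)$, and for an $\cH$-bimodule $\cM$ write
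$$
\Tr(\cH,\cM)=\cH\ot_{\cH\ot\cH^{\op}}\cM.
$$

\begin{theorem}\label{traces}
Let $\Lambda\subset\Sing_{Z_X}$ be a closed conic subset such that $\cM=\DCoh_\Lambda(Z_X)$ is a sub-bimodule of $\DCoh(Z_X)$ and generates $\QC^!_\Lambda(Z_X)$. Then convolution gives a $\Perf(Y)$-linear equivalence
$$
\mu:\Tr(\cH,\cM)\xrightarrow{\ \sim\ }\DCoh_{p_*\delta^!\Lambda}(Y\times_{Y\times Y}Z),\qquad \mu(\mathbf 1\ot M)\simeq p_*\delta^*M.
$$
\end{theorem}

All hypotheses hold when $Z$ is smooth and $\Lambda=\Sing_{Z_X}$, so this contains Theorem~\ref{intro traces}.

\begin{proof}
Take $W=Y\times Y$, $V=X\times X$ and $U=Y$, the last mapping diagonally to $W$. Put
$$
\cA=\DCoh(V\times_WV),\qquad\cP=\DCoh(U\times_WV).
$$
We first rewrite the trace in this notation. Let $\cC=\QC(X)$, a self-dual $\QC(Y)$-module. Then $\cH\subset\End_Y(\cC)$, and $\cH\ot\cH^{\op}$ acts on $\cC\hot\cC^\vee=\QC(V)$. By \eqref{kunneth}, this action is a monoidal equivalence $\cH\ot\cH^{\op}\simeq\cA$. Under it, the bimodule structure on $\DCoh(Z_X)=\DCoh(V\times_WZ)$ is left convolution by $\cA$. Duality gives an equivalence of $\End_Y(\cC)$-bimodules
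$$
\Fun_W(\cC\hot\cC^\vee,\QC(Y))\simeq\Fun_Y(\cC\hot_{\QC(Y)}\cC^\vee,\QC(Y))\simeq\End_Y(\cC),
$$
which on kernels is the identification $U\times_WV=X\times_YX$. So the right $\cA$-module $\cP$ is the diagonal bimodule $\cH$.

Convolution therefore defines a functor
$$
\mu:\Tr(\cH,\cM)=\cP\ot_\cA\cM\longrightarrow\DCoh(Y\times_WZ).
$$
It is linear for $\Perf(Y)$, which acts by postcomposition. The unit $\mathbf 1\in\cH$ is the pushforward of $\mathcal O_X$ to $X\times_YX$, so base change and the projection formula give $\mathbf 1\star M\simeq p_*\delta^*M$.

We show in Proposition~\ref{ff} that $\mu$ is fully faithful. Granting this, its image is a thick subcategory. Since $h\ot M\simeq\mathbf 1\ot hM$ for $h\in\cH$, the image is the thick subcategory generated by the sheaves $p_*\delta^*M$ with $M\in\cM$.

The map $\delta$ is a base change of the diagonal of $X$, hence affine and quasi-smooth. By the two parts of Proposition~\ref{generation}, the sheaves $p_*\delta^*M$ lie in $\QC^!_{p_*\delta^!\Lambda}(Y\times_WZ)$ and generate it under colimits. They are compact, so the thick subcategory they generate contains every compact object, and in particular every coherent one. Thus the image of $\mu$ is as claimed.
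\end{proof}

\begin{prop}\label{ff}
Let $U,V,Z$ be perfect stacks over a smooth stack $W$, with $U,V$ smooth and $V\to W$ proper. Set $\cA=\DCoh(V\times_WV)$ and $\cP=\DCoh(U\times_WV)$. For any thick $\cA$-submodule $\cM\subset\DCoh(V\times_WZ)$, the convolution functor
$$
\mu:\cP\ot_\cA\cM\longrightarrow\DCoh(U\times_WZ)
$$
is fully faithful.
\end{prop}

\begin{proof}
Fix $K\in\cP$, and let $T$ be either $V$ or $Z$. The functor
$$
L_T=K\star(-):\QC^!(V\times_WT)\longrightarrow\QC^!(U\times_WT)
$$
preserves compact objects, so it has a continuous right adjoint $R_T$. For $K'\in\Ind\cP$, let $\epsilon:K\star R_V(K')\to K'$ be the counit. For $M'\in\QC^!(V\times_WT)$, the map $\epsilon\star M'$ corresponds by adjunction to a map
$$
\beta_T:R_V(K')\star M'\longrightarrow R_T(K'\star M').
$$
We claim that $\beta_T$ is an isomorphism.

Consider first the same construction with $\QC$ in place of $\QC^!$. The integral transform $\QC(V)\to\QC(U)$ with kernel $K$ takes perfect complexes to coherent ones, because $V\to W$ is proper. These are perfect, because $U$ is smooth. Its right adjoint is therefore continuous. The adjunction is $\QC(W)$-linear, since $\QC(W)$ is generated by dualizable objects \cite[Ch.~1, Lemma 9.3.6]{GR}. By \eqref{bfn}, the right adjoint has a kernel $K^R\in\QC(V\times_WU)$. It follows that on quasicoherent kernels $K^R\star(-)$ is right adjoint to $K\star(-)$, and the analogue of $\beta_T$ is the associativity isomorphism
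\begin{equation}\label{assoc}
(K^R\star K')\star M'\simeq K^R\star(K'\star M').
\end{equation}

Now return to $\QC^!$. Both sides of $\beta_T$ are continuous in $K'$ and in $M'$, so we may take these to be coherent. By the first bound in \eqref{amplitude}, the functor $K\star(-)$ is right $t$-exact up to a shift, both on $\QC^!$ and on $\QC$. Its right adjoints $R_T$ and $K^R\star(-)$ are thus left $t$-exact up to a shift. Together with the second bound, this shows that both adjunctions restrict to $\QC^+$. There they have the same left adjoint, so they coincide. Since $\QC^+$ is closed under convolution over $V$, the construction of $\beta_T$ takes place entirely within $\QC^+$. Hence $\beta_T$ is the isomorphism \eqref{assoc}, which proves the claim.

For $T=V$, the claim says that the canonical lax $\Ind\cA$-linear structure of $R_V$ is strict. In other words,
$$
L_V:\Ind\cA\rightleftarrows\Ind\cP:R_V
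$$
is an adjunction of right $\Ind\cA$-modules. Tensoring it over $\Ind\cA$ with $\Ind\cM$ gives an adjunction
$$
\Ind\cM\rightleftarrows\Ind(\cP\ot_\cA\cM).
$$
Its left adjoint sends $M$ to $K\ot M$. Its right adjoint sends $K'\ot M'$ to $R_V(K')\star M'$, and its counit at $K'\ot M'$ is $\epsilon\ot M'$.

Note that $\Ind\cM$ is a full subcategory of $\QC^!(V\times_WZ)$. For $K'\in\cP$ and $M,M'\in\cM$, consider the composite
\begin{align*}
\Hom(M,R_V(K')\star M')&\simeq\Hom(K\ot M,K'\ot M')\\
&\xrightarrow{\mu}\Hom(K\star M,K'\star M')\simeq\Hom(M,R_Z(K'\star M')).
\end{align*}
The first two maps take $f$ to $(\epsilon\star M')\circ(K\star f)$, so the composite is $f\mapsto\beta_Z\circ f$. By the claim for $T=Z$, it is an isomorphism. As $K$ was arbitrary, $\mu$ is fully faithful on pure tensors. These generate $\cP\ot_\cA\cM$ under shifts, cones and retracts, so $\mu$ is fully faithful.
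\end{proof}

\section{Gluing local systems on surfaces}\label{s:surfaces}

Let $k=\mathbb C$, write $\Gadj=G/G$ and $\Badj=B/B$, and identify $\fg$ with $\fg^*$ by an invariant form. Both stacks are smooth, and the natural map $p:\Badj\to\Gadj$ is proper. For a compact surface $S$ and a finite disjoint union of circles $\Gamma\subset S$, put
$$
\Loc_G(S,\Gamma)=\Loc_G(S)\times_{\Loc_G(\Gamma)}\Loc_B(\Gamma).
$$
For $A\subset\pi_0(\partial S)$, let $\partial_AS$ be the union of the boundary circles in $A$.

The stack $\Loc_G(S,\partial_AS)$ is a global complete intersection, and so is perfect and quasi-smooth. To see this, we may assume that $S$ is connected. Removing an open disk makes its fundamental group free, with a basis containing a loop around each original boundary circle. The corresponding stack is $(G^r\times\wt G^A)/G$, where $\wt G=G\times^BB$, and this is smooth. Restoring the disk amounts to base change along the unit section $BG\to\Gadj$.

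We next describe codirections. At a point $\rho$ of $\Loc_G(S,\Gamma)$, the tangent complex is $C^*(S,\cF)[1]$, where $\cF\subset\fg_\rho$ is the sheaf of flat sections that lie in the chosen Borel subalgebra $\fb$ along $\Gamma$. The fiber of $\Sing$ at $\rho$ is thus $H^2(S,\cF)^*$. Let $S^\circ\subset S$ be the complement of a finite disjoint union of circles containing $\Gamma\cup\partial S$. Circles have no second cohomology, so $H^2_c(S^\circ,\fg_\rho)\to H^2(S,\cF)$ is surjective. Poincar\'e duality then gives an embedding
\begin{equation}\label{codirections}
\Sing_{\Loc_G(S,\Gamma)}|_\rho\subset H^0(S^\circ,\fg_\rho\ot\mathrm{or}),
\end{equation}
where $\mathrm{or}$ is the orientation local system.

Take $\Gamma=\partial_AS$ and $S^\circ=S\setminus\partial S$. The image of \eqref{codirections} is then the annihilator of the image of $H^1(\partial S,\cF)$. It consists of the flat sections $v$ of $\fg_\rho\ot\mathrm{or}$ on $S$ such that
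\begin{equation}\label{boundary}
v\in\fb^\perp=\fn\ \text{ along }\partial_AS,\qquad v=0\ \text{ along }\partial S\setminus\partial_AS.
\end{equation}
The nilpotent cone $\cN$ is the locus where $v$ takes nilpotent values.

Now fix distinct $\alpha,\beta\in A$ and parametrizations of these two circles. Let $\wt S$ be the surface obtained by identifying them, let $\gamma\subset\wt S$ be their common image, and put $\wt A=A\setminus\{\alpha,\beta\}$.

The actions of $\cH_G$ at $\alpha$ and $\beta$ preserve $\DCoh_\cN(\Loc_G(S,\partial_AS))$. Indeed, by \eqref{boundary}, nilpotence is automatic on the components of $S$ containing $\alpha$ or $\beta$. So $\cN$ is a condition only on the factors of the stack given by the other components. The correspondence \eqref{conv} is the identity on those factors, and the support estimates of Sect.~\ref{s:ss} apply.

\begin{cor}\label{surfaces}
Convolution gives an equivalence
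$$
\Tr(\cH_G,\DCoh_\cN(\Loc_G(S,\partial_AS)))\simeq\DCoh_\cN(\Loc_G(\wt S,\partial_{\wt A}\wt S)).
$$
\end{cor}

\begin{proof}
We have verified the hypotheses of Theorem~\ref{traces} for $X=\Badj$, $Y=\Gadj$, $Z=\Loc_G(S,\partial_{\wt A}S)$ and $\Lambda=\cN$. The correspondence \eqref{fund} becomes
$$
\Loc_G(S,\partial_AS)\xleftarrow{\ \delta\ }\Loc_G(\wt S,\partial_{\wt A}\wt S\sqcup\gamma)\xrightarrow{\ p\ }\Loc_G(\wt S,\partial_{\wt A}\wt S).
$$
As in~\cite{BN}, what is left is to check that $p_*\delta^!\cN=\cN$, and we may do so on $\mathbb C$-points.

Apply \eqref{codirections} to all three stacks with the same open surface
$$
S^\circ=S\setminus\partial S=\wt S\setminus(\partial\wt S\cup\gamma).
$$
The differential of $\delta$ is pullback of cochains along $S\to\wt S$, and that of $p$ is induced by an inclusion of sheaves. Both commute with the maps from $C^*_c(S^\circ,\fg_\rho)[1]$. So the two codifferentials are inclusions of subspaces of $H^0(S^\circ,\fg_\rho\ot\mathrm{or})$. By \eqref{boundary}, a codirection $v$ for $\wt S$ thus belongs to $p_*\delta^!\cN$ if and only if it is nilpotent and lies in $\fn$ for some flat $B$-reduction along $\gamma$.

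We show that nilpotence implies the existence of such a reduction. Since $\gamma$ is two-sided, $\mathrm{or}$ is trivial along it. The value of $v$ at a point of $\gamma$ is therefore a nilpotent element of $\fg$ fixed by the monodromy $g$ around $\gamma$. Let $g=su$ be the Jordan decomposition. Then $v$ and $\log u$ are commuting nilpotent elements fixed by $s$, and their span exponentiates to a connected abelian subgroup centralizing $s$. By Borel's fixed point theorem, this subgroup fixes a point of the nonempty projective variety $(G/B)^s$. The corresponding Borel subgroup contains $s$, $u$ and $\exp(\mathbb Cv)$. Hence it contains $g$, and the nilradical of its Lie algebra contains $v$.
\end{proof}

\section{Wilson line and Verlinde loop operators}\label{s:loops}

We keep the notation of Corollary~\ref{surfaces} and its proof, with $W=\Gadj\times\Gadj$ and $V=\Badj\times\Badj$. Let us recall from~\cite{BN} the symmetries that appear in Theorem~\ref{intro surfaces}.

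The Wilson line operators are given by the monoidal category
\begin{equation}\label{wilson}
\Perf(\Loc_G(\wt S,\partial_{\wt A}\wt S))\simeq\Perf(\Gadj)\ot_{\Perf(W)}\Perf(Z),
\end{equation}
where the equivalence comes from \eqref{bfn}. It acts on sheaves by tensor product. It acts on the trace through the actions of $\Perf(\Gadj)$ and $\Perf(Z)$ on the two tensor factors.

The Verlinde loop operators are given by the center $Z(\cH_G)$. By \cite[Theorem 4.3.1]{spectral}, this is the convolution category of coherent sheaves on
$$
\cL\Gadj=\Gadj\times_W\Gadj=\Loc_G(S^1\times S^1)
$$
with proper support over $\Gadj$. We need this description only in order to define the operators. The center acts on $\cH_G$, and hence on the trace, by modifying local systems along the middle circle of the cylinder. It acts on sheaves on $\Loc_G(\wt S,\partial_{\wt A}\wt S)$ by modifying them along $\gamma$. In both cases, modification is defined by doubling a tubular neighborhood of the circle along its boundary. The resulting space contains a torus and two copies of the surface. One pulls back from local systems on the torus and on one copy, and pushes forward to local systems on the other.

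\begin{prop}\label{symmetries}
The equivalence of Corollary~\ref{surfaces} is linear over the category \eqref{wilson}. It is also linear over $Z(\cH_G)$, compatibly with the commuting actions of $\Perf(Z)$ and of the affine Hecke categories at parametrized circles in $\wt A$.
\end{prop}

\begin{proof}
Regard $\mu$ as a fully faithful functor $\cP\ot_\cA\cM\to\QC(\Gadj\times_WZ)$. Suppose that $\cE,\cE'$ are small monoidal categories with exact monoidal functors
$$
\cE\longrightarrow\End_W(\QC(\Gadj)),\qquad\cE'\longrightarrow\End_W(\QC(Z)).
$$
Suppose also that postcomposition with $\cE$ preserves $\cP$, and precomposition with $\cE'$ preserves $\cM$. Since $\mu$ is induced by composition of functors, it is a map of $(\cE,\cE')$-bimodules. Being fully faithful, it is an equivalence onto a sub-bimodule.

First take $\cE=\Perf(\Gadj)$ and $\cE'=\Perf(Z)$. Composition in $\Fun_W$ is $\QC(W)$-bilinear, so the whole construction takes place in $\Perf(W)$-modules. A map of $(\cE,\cE')$-bimodules there is a map of modules over \eqref{wilson}.

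Next take $\cE=Z(\cH_G)\subset\QC(\Gadj\times_W\Gadj)$. For $T=V$ or $T=Z$, its action on $\QC(\Gadj\times_WT)$ by postcomposition is given by \eqref{conv}, namely by
$$
\cL\Gadj\times(\Gadj\times_WT)\longleftarrow\Gadj\times_W\Gadj\times_WT\longrightarrow\Gadj\times_WT.
$$
The diagonal $\Gadj\to W$ is the restriction of local systems from a cylinder to its boundary. So the middle term classifies local systems on the space in which that cylinder is doubled, and this is exactly the modification correspondence. The case $T=V$ gives the central action on $\cP=\cH_G$, and the case $T=Z$ gives the loop operators along $\gamma$.

Finally, $\Perf(Z)$ and the Hecke categories at the circles in $\wt A$ act $\QC(W)$-linearly on $\QC(Z)$. They preserve $\cM$, by Sect.~\ref{s:ss} and the argument preceding Corollary~\ref{surfaces}. Taking them as $\cE'$ completes the proof.
\end{proof}

\begin{thebibliography}{BCHN}

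\bibitem[AG]{AG} D.~Arinkin and D.~Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. (N.S.) 21 (2015), 1--199.

\bibitem[BCHN]{BCHN} D.~Ben-Zvi, H.~Chen, D.~Helm and D.~Nadler, \emph{Coherent Springer theory and the categorical Deligne--Langlands correspondence}, Invent. Math. 235 (2024); arXiv:2010.02321.

\bibitem[BFN]{BFN} D.~Ben-Zvi, J.~Francis and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23 (2010), 909--966.

\bibitem[BN]{BN} D.~Ben-Zvi and D.~Nadler, \emph{Betti spectral gluing}, Adv. Math. 380 (2021); arXiv:1602.07379.

\bibitem[BNP1]{coherent} D.~Ben-Zvi, D.~Nadler and A.~Preygel, \emph{Integral transforms for coherent sheaves}, J. Eur. Math. Soc. 19 (2017), 3763--3812.

\bibitem[BNP2]{spectral} D.~Ben-Zvi, D.~Nadler and A.~Preygel, \emph{A spectral incarnation of affine character sheaves}, Compos. Math. 153 (2017); arXiv:1312.7163.

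\bibitem[CD]{CD} H.~Chen and G.~Dhillon, \emph{A Langlands dual realization of coherent sheaves on the nilpotent cone}, arXiv:2310.10539.

\bibitem[DG]{DG} V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. 23 (2013), 149--294.

\bibitem[G]{G} D.~Gaitsgory, \emph{Ind-coherent sheaves}, Mosc. Math. J. 13 (2013), 399--528.

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry, Vol.~I}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem[Z]{Zhu} X.~Zhu, \emph{Tame categorical local Langlands correspondence}, arXiv:2504.07482.

\end{thebibliography}

\end{document}
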